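\documentclass[11pt,a4paper]{article}

\usepackage[comma]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}

\title{Optimal inference on the number of modes of a multivariate density, with applications to
bump hunting and nonparametric clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bump hunting and modal clustering both require a decision on which modes of a density
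estimate belong to the underlying density. On the real line this decision can be made at the
parametric rate, with no smoothness assumption. This paper determines what is possible in higher
dimensions. Take any multimodal Morse density on the $d$-dimensional cube, with its modes in the
interior, and mix it with weight $\delta\in(0,1]$ into a uniform background. For $d\geq3$, the
sample size needed to rule out all unimodal densities with $\beta$-H\"older constant $L$ is shown
to be of exact order $\delta^{-2}(L/\delta)^{d/\beta}$. The width, mass and separation of the modes
affect only the constant. In the plane the order is smaller, by a factor between
$\log^{1/4}(L/\delta)$ and $\log^2(L/\delta)$. The lower bound joins the modes by a thin random
ridge that the data cannot reveal. The upper bound comes from a new construction of significant
modal regions, which is valid in finite samples for the true density, holds simultaneously in $L$,
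and avoids the logarithmic loss of uniform confidence bands. We also show that for $d\geq2$ no test
of unimodality is consistent, even pointwise, over all continuous densities.
\end{abstract}

\section{Introduction}

The modes of a density are the basic features of exploratory multivariate analysis. In modal
clustering each of them defines a group \citep{FH75,Ch15}, and in bump hunting each of them is
taken as evidence of a distinct phenomenon \citep{GG80}. \cite{CD13} developed automatic bandwidth
matrix selectors for density derivatives and applied them to both problems. Their applications lead
twice to the same question: when small mean shift clusters are discarded as spurious, and when
regions of significant curvature are read as modes. In both cases one wants to know which of the
modes seen in the data are really there.

For univariate data this question has a satisfactory answer. Tests of unimodality were given by
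\cite{Si81}, \cite{HH85} and \cite{MS91}. \cite{Do88} showed that the number of modes admits
nontrivial lower confidence bounds that are valid for all densities, although it admits no
nontrivial upper bounds. The multiscale methods of \cite{CM99} and \cite{DW08} pool observations
over intervals of all lengths, so that a wide bump is found even when it is very shallow.

The multivariate methods are numerous, but they answer somewhat different questions. Feature
significance \citep{GMC02,DCKW08} and the Hessian-based tests of \cite{GPVW16} are directed at a
smoothed version of the density. On the line, Gaussian smoothing cannot create modes, so
conclusions about the smoothed density carry over to the true one. In higher dimensions smoothing
can create modes \citep{EFR13}. The excess mass approach of \cite{Po95} prescribes a class of
shapes for the level sets, while \cite{BP09} and \cite{EBDPE18} examine the density along segments
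or in wedges. None of these constructions is designed to exclude a curved ridge joining two
apparent modes.

Such a ridge can be excluded by a uniform confidence band, as in topological inference
\citep{FLRWBS14,KCBRW16}, provided that the bias is controlled by a smoothness assumption. For a
density of smoothness $\beta$ this detects the modes whose prominence exceeds a multiple of
$(\log n/n)^{\beta/(2\beta+d)}$. The related lower bounds of \cite{CDa10} and \cite{WLR19} are
worst-case results, obtained from densities with features as narrow as the resolution of the
estimator. They do not tell us how hard it is to certify the modes of a given density, such as a
well separated normal mixture. In particular, they leave open the possibility that wide modes can be
certified from far fewer observations, as happens on the line. To the best of our knowledge, the
order of the required sample size has not been determined for any $d\geq2$.

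This paper determines that order for every fixed Morse shape, exactly for $d\geq3$ and up to a power
of a logarithm for $d=2$. The answer is that pooling over large scales does not help. For $d\geq3$,
certifying a second mode takes as many observations as estimating the density at a single point to
an accuracy comparable with the depth of the valley, however wide the valley is. We construct a
procedure that certifies all the modes at this sample size. For $d\geq3$, a sufficiently small
constant fraction of this sample size does not allow any valid test to certify even two of them.

Several ingredients come from other problems. It is an elementary remark that a thin ridge of small
mass can join two modes, but a single fixed ridge gives a lower bound with $d-1$ in place of $d$.
To obtain the right exponent we hide the ridge, following the analysis of a trail in Gaussian
lattice noise by \cite{ACHZ08}. As in that paper, we use unpredictable paths, which are due to
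\cite{BPP98} and \cite{HM98}. Our upper bound rests on a Peierls counting argument; see \cite{AG13}
for percolation methods in detection. The quadratic statistic used in the plane is of the type
employed by \cite{La10} and \cite{CZ18}. What is added here is a way to turn an arbitrary Morse
density into an exactly unimodal one of controlled smoothness along any such path, together with
confidence statements that hold over the whole nonparametric null hypothesis.

In Section \ref{sec:2} we formulate the problem. Section \ref{sec:3} introduces the significant
modal regions and contains the optimality results. Their consequences for bump hunting and
clustering are discussed in Section \ref{sec:4}. All the theorems are proved in an appendix.

\section{Modes, smoothness and sample size}\label{sec:2}

Let $\bX_1,\dots,\bX_n$ be a sample from a continuous density $f$ on $Q=[0,1]^d$. A \emph{cluster}
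of $f$ is a connected component of a set $\{\bx\in Q:f(\bx)>\lambda\}$, for some real $\lambda$.
Every cluster contains a local maximum of $f$ relative to $Q$. The \emph{number of modes} $k(f)$ is
the largest number of pairwise disjoint clusters, that is, the number of leaves of the cluster tree.
If $f$ has finitely many local maxima then $k(f)$ is their number. The density is \emph{unimodal}
if $k(f)=1$ or, equivalently, if all its nonempty superlevel sets are connected.

For $\beta>0$ and $s=\lceil\beta\rceil-1$, smoothness is measured by the H\"older constant
$$
[f]_\beta=\sup_{\bx\neq\by}\frac{\|\D^{\otimes s}f(\bx)-\D^{\otimes s}f(\by)\|}{\|\bx-\by\|^{\beta-s}},
$$
where $\D^{\otimes s}f$ is the vector of all the partial derivatives of order $s$, and
$[f]_\beta=\infty$ if these do not exist. The null hypothesis is
$$
\cU(\beta,L)=\{g:\ g\text{ is a density on }Q,\ k(g)=1,\ [g]_\beta\leq L\}.
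$$
A test $\cT$ is a function of the sample with values in $[0,1]$, giving the probability of
declaring that there is more than one mode. It has level $\alpha$ if $\E_g\cT\leq\alpha$ for all
$g\in\cU(\beta,L)$.

As the alternative we fix a multimodal density $f_1$ satisfying assumptions (A1)--(A2) of the
appendix. Essentially, these ask that $f_1$ be a positive Morse function with its modes in the
interior of $Q$. An example is the normalized restriction to $Q$ of a multimodal mixture of spherical
normal densities with means inside $Q$ and nondegenerate modes; its critical points are finite in
number by \cite{Ok26}. To cover weak bumps as well as strong ones we put
$$
f_\delta=1-\delta+\delta f_1,\qquad 0<\delta\leq1,
$$
which has the same modes and the same clusters as $f_1$. For fixed $\alpha\in(0,1/2)$, the quantity
of interest is
$$
n^*(f_\delta,L)=\min\{n:\text{ some test of level $\alpha$ has }\E_{f_\delta}\cT\geq1-\alpha\}.
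$$
The test in this definition is allowed to depend on $f_\delta$. A lower bound for $n^*$ therefore
applies even to an analyst who has guessed the true density and only needs to prove that it has more
than one mode.

The univariate case serves as a benchmark. If $I_1<I_2<I_3$ are intervals of equal length, then
every unimodal $g$ satisfies $\int_{I_2}g\geq\min\{\int_{I_1}g,\int_{I_3}g\}$. For suitable fixed
intervals $f_\delta$ violates this inequality by a multiple of $\delta$, so three counts give a test
with $n=O(\delta^{-2})$. Conversely, the chi-squared divergence of $f_\delta$ from the uniform
density is $O(\delta^2)$. Hence $n^*(f_\delta,L)\asymp\delta^{-2}$ for $d=1$, whatever the values of
$\beta$ and $L$.

\section{Significant modal regions}\label{sec:3}

A uniform band is made wide enough to be correct everywhere, and this is the source of its
logarithmic factor. The method of this section uses narrower intervals, which fail on a small but
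fixed fraction of the domain. The failures are scattered, whereas a ridge must be connected, and so
they can be outvoted.

\subsection{Cellwise intervals}

Given $L\geq1$, let $w$ be the largest number of the form $2^{-j}$ that does not exceed
$(nL^2)^{-1/(2\beta+d)}$, and let
$$
\rho=(L^{d/\beta}/n)^{\beta/(2\beta+d)}.
$$
Then $Lw^\beta\leq\rho$ and $nw^d\geq2^{-d}\rho^{-2}$. Divide $Q$ into closed cubes of side $w$,
called \emph{cells}. For a cell $z$, let $P_z$ be the orthogonal projection of $L^2(z)$ onto the
polynomials of degree at most $s$, and let $P_z(\bx,\by)$ be its kernel, extended by zero outside
$z\times z$. By scaling and Taylor's theorem there are constants $c_0$ and $c_1$, depending only on
$d$ and $\beta$, such that
\begin{equation}\label{eq:proj}
|P_z(\bx,\by)|\leq c_0w^{-d},\qquad
\max_z|P_zh|^2\leq c_0w^{-d}\int_z(P_zh)^2,\qquad
\max_z|h-P_zh|\leq c_1[h]_\beta w^\beta
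\end{equation}
for all continuous $h$, where $\max_z$ denotes the maximum over the points of $z$.

Let $N_z$ be the number of observations in $z$ and $\hat f_z(\bx)=n^{-1}\sum_{i=1}^nP_z(\bx,\bX_i)$.
With $A=42\cdot81^d$, the interval for $\max_zf$ has endpoints
$$
T_z^\pm=\max_z\hat f_z\pm\Big\{\frac{c_0A(N_z^{1/2}+A)}{nw^d}+c_1Lw^\beta\Big\}.
$$
Its length is typically of order $\rho$, with no logarithmic factor.

\subsection{Aggregation over connected sets}

Two cells are adjacent if they intersect. Put $\ell=\lceil\log(6n^{3/2}/\alpha)\rceil$, and call a
connected family of exactly $\ell$ cells an \emph{animal}. The procedure is as follows.
\begin{enumerate}
\item For each real $\lambda$, let $O_\lambda$ be the union of all the animals in which at least
    $\ell/2$ cells have $T_z^+>\lambda$.
\item Declare a connected component of $O_\lambda$ to be a \emph{significant modal region} if it
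    contains an animal in which at least $3\ell/4$ cells have $T_z^->\lambda$.
\item Let $\hat k(L)$ be the largest number of pairwise disjoint significant modal regions, with
    all the levels $\lambda$ considered together.
\end{enumerate}
No region is declared if $nw^d<1$, and $\hat k(L)=1$ if there are no regions. Any two regions are
nested or disjoint, so step 3 amounts to counting the minimal ones. There are at most $n9^{d\ell}$
animals, a number that is polynomial in $n$ for fixed $d$ and $\alpha$.

\subsection{Optimality results}

To describe the power of the procedure, say that a closed set $B\subset Q$ is a
\emph{$(\Delta,r)$-bump} of $f$ if there are a point $\bx\in B$ and a level $\lambda$ with two
properties: $f\geq\lambda+\Delta$ at all the points of $Q$ within distance $r$ of $\bx$, and
$f\leq\lambda$ at all the points of $Q$ within distance $r$ of the boundary of $B$ relative to $Q$.
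The shape of $B$ is arbitrary.

\begin{theorem}\label{thm:valid}
Let $f$ be any continuous density on $Q$. With probability at least $1-\alpha$, the following
statements hold simultaneously for all $L\geq\max\{1,[f]_\beta\}$.
\begin{enumerate}
\item[(a)] Every significant modal region contains a whole cluster of $f$. In particular, it
    contains a local maximum of $f$, and $\hat k(L)\leq k(f)$.
\item[(b)] If $\rho\leq2^{-d/2}$, then every $(\Delta,r)$-bump of $f$ with
    $\Delta\geq C_0\|f\|_\infty^{1/2}\rho$ and $d^{1/2}\ell w\leq r\leq1$ contains a significant
    modal region. Here $C_0$ depends only on $d$ and $\beta$.
\end{enumerate}
\end{theorem}

Part (a) shows that the test which rejects when $\hat k(L)\geq2$ has level $\alpha$ for every $n$.
Part (b) detects bumps of prominence $\rho$ once they are $\log n$ cells wide. It is natural to
expect that much wider bumps could be detected at a much smaller prominence. The next result shows
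that they cannot.

\begin{theorem}\label{thm:lower}
Let $d\geq2$ and suppose that assumptions (A1)--(A2) given in the appendix hold. There are constants
$C$ and $L_0$, depending only on $f_1$ and $\beta$, such that for all $n$, all $\delta\in(0,1]$ and
all $L\geq L_0\delta$, every test $\cT$ satisfies
$$
\E_{f_\delta}\cT\leq\sup_{g\in\cU(\beta,L)}\E_g\cT+C\big\{n\delta^2(\delta/L)^{d/\beta}\,b_d\big\}^{1/2},
$$
where $b_2=\log^2(L/\delta)$ and $b_d=1$ for $d\geq3$.
\end{theorem}

The density $f_1$ in this theorem is arbitrary, rather than a least favourable one. Combining the
two theorems with a separate argument for the plane gives the main result of the paper.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and suppose that assumptions (A1)--(A2) hold. There are positive constants $c$, $C$ and
$L_0$, depending only on $f_1$, $\beta$ and $\alpha$, such that the following statements hold for all
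$\delta\in(0,1]$ and $L\geq\max\{1,L_0\delta\}$, where
$$
n_0=\delta^{-2}(L/\delta)^{d/\beta}.
$$
\begin{enumerate}
\item[(a)] If $n\geq Cn_0$, then $\P_{f_\delta}\{\hat k(L)=k(f_\delta)\}\geq1-\alpha$.
\item[(b)] If $d\geq3$, then $cn_0\leq n^*(f_\delta,L)\leq Cn_0$.
\item[(c)] If $d=2$, then
    $cn_0/\log^2(L/\delta)\leq n^*(f_\delta,L)\leq Cn_0/\log^{1/4}(L/\delta)$.
\end{enumerate}
\end{theorem}

For $d\geq3$, therefore, a single procedure that knows neither $f_1$ nor $\delta$ certifies all the
modes, using a constant multiple of the observations that a test tailored to $f_\delta$ needs to
certify two. A uniform band requires $n/\log n$ to be of order $n_0$, so it is suboptimal at every
fixed shape. Part (c) shows that the special status of the plane in Theorem \ref{thm:lower} is not
an artefact of the proof, since $n^*$ is really of smaller order than $n_0$ there.

Table \ref{tab:rates} displays the result in its two extreme regimes. For fixed $L$, the weakest
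certifiable bump is of order $n^{-\beta/(2\beta+d)}$, in contrast with $n^{-1/2}$ on the line. For a
fixed density, unimodality can be refuted up to $L\asymp n^{\beta/d}$. At this value of $L$ a
function can rise by a constant amount over a distance $n^{-1/d}$, which is the typical distance
between neighbouring observations.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $d=1$ & $d=2$ (up to logarithms) & $d\geq3$\\
\hline
Sample size $n^*$ & $\delta^{-2}$ & $\delta^{-2}(L/\delta)^{2/\beta}$ & $\delta^{-2}(L/\delta)^{d/\beta}$\\
Smallest $\delta$, for fixed $L$ & $n^{-1/2}$ & $n^{-\beta/(2\beta+2)}$ & $n^{-\beta/(2\beta+d)}$\\
Largest $L$, for $\delta=1$ & unbounded & $n^{\beta/2}$ & $n^{\beta/d}$\\
\hline
\end{tabular}
\caption{Orders of magnitude for certifying that $f_\delta$ has more than one mode.}
\label{tab:rates}
\end{table}

Two limitations should be stated. The exact power of the logarithm for $d=2$ is not determined
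here, and the test behind the upper bound in (c) depends on $f_\delta$. Also, the constant $A$ has
been chosen for a short proof and is far too conservative for direct use with data. The theorems
concern orders of magnitude, and we make no claim about numerical performance.

\section{Applications to bump hunting and clustering}\label{sec:4}

\subsection{Feature significance without smoothness assumptions}

Letting $L\to\infty$ in Theorem \ref{thm:lower} shows that, for $d\geq2$, a test that is valid for
all unimodal densities has power at most $\alpha$ against $f_\delta$. So there is no direct
multivariate analogue of the lower confidence bound of \cite{Do88}. This applies to any rule that
reads separate significant regions of a smoothed density as separate modes, whichever bandwidth
matrix is used.

An assumption-free statement can nevertheless be made, because Theorem \ref{thm:valid} is
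simultaneous in $L$. Define $\hat L=\sup\{L\geq1:\hat k(L)\geq2\}$, with $\sup\emptyset=0$. Then for
every continuous density $f$ and every $n$,
\begin{equation}\label{eq:rough}
\P_f\big\{k(f)\geq2\ \text{ or }\ [f]_\beta\geq\hat L\big\}\geq1-\alpha .
\end{equation}
The analyst can thus report how rough any unimodal explanation of the data would have to be. Under
$f_1$, Theorem \ref{thm:main}(a) gives $\hat L\geq(n/C)^{\beta/d}$ with probability at least
$1-\alpha$ for all large $n$. For $d\geq3$ this order is the best possible. Indeed, if another
statistic $\tilde L$ satisfies (\ref{eq:rough}), then rejecting when $\tilde L>L$ is a test of level
$\alpha$ over $\cU(\beta,L)$, and Theorem \ref{thm:lower} gives
$\P_{f_1}(\tilde L>L)\leq\alpha+C(nL^{-d/\beta})^{1/2}$.

\subsection{The number of modal clusters}

For modal clustering, $\hat k(L)$ is a lower confidence bound on the number of groups, and each
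significant region locates at least one of them. One might hope to dispense with $L$ by asking only
for consistency at each fixed density. On the line this is possible: the dip test of \cite{HH85}
with critical value $n^{-1/4}$ is eventually correct for every density. In higher dimensions even
this weaker goal is out of reach.

\begin{theorem}\label{thm:pointwise}
Let $d\geq2$, and let $(\cT_n)$ be a sequence of tests such that $\E_f\cT_n\to1$ for every
continuous density $f$ on $Q$ with $k(f)\geq2$. Then there is a continuous unimodal density $g$ on
$Q$ such that $\limsup_n\E_g\cT_n=1$.
\end{theorem}

Hence no estimator of the number of modal clusters is consistent for all continuous densities with
finitely many modes. The proof is a diagonal construction of a kind familiar from the classification
of densities \citep{DL02}.

\appendix
\section{Appendix: proofs}

The following assumptions on $f_1$ are used in Theorems \ref{thm:lower} and \ref{thm:main}.
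\begin{enumerate}
\item[(A1)] $f_1$ is a strictly positive density on $Q$. It has continuous partial derivatives on
    $Q$ up to order $p=\max\{2,\lceil\beta\rceil\}$, and finitely many critical points in the
    interior of $Q$.
\item[(A2)] The local maxima of $f_1$ relative to $Q$ are $\bm_1,\dots,\bm_k$, with $k\geq2$. They
    lie in the interior of $Q$, and the Hessian of $f_1$ is negative definite at each of them.
\end{enumerate}
The letters $c$ and $C$ denote positive constants that may change from line to line, but never
depend on $n$, $\delta$, $L$ or $w$. Lebesgue measure is denoted by $|\cdot|$, and $\nabla^2$ is the
Laplacian.

\subsection{Validity and power of the significant regions}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Let $\nu_z=n\int_zf$. Call a cell \emph{regular} if
$$
\max_z|\hat f_z-P_zf|\leq\frac{c_0A\nu_z^{1/2}}{nw^d}
\qquad\text{and}\qquad|N_z-\nu_z|\leq A\nu_z^{1/2}.
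$$
For a given grid, this property does not involve $L$. The second inequality implies that
$|N_z^{1/2}-\nu_z^{1/2}|\leq A$. So if $[f]_\beta\leq L$, then by (\ref{eq:proj}) every regular cell
satisfies
\begin{equation}\label{eq:cover}
T_z^-\leq\max_zf\leq T_z^+ .
\end{equation}
If moreover $\rho\leq2^{-d/2}$, then $(nw^d)^{-1/2}\leq2^{d/2}\rho\leq1$. Since
$\nu_z\leq nw^d\|f\|_\infty$ and $\|f\|_\infty\geq1$, every regular cell then also satisfies
\begin{equation}\label{eq:width}
T_z^+-T_z^-\leq\frac{2c_0A(\nu_z^{1/2}+2A)}{nw^d}+2c_1Lw^\beta\leq\tfrac13C_0\|f\|_\infty^{1/2}\rho
\end{equation}
for a suitable $C_0$.

Let $\Omega$ be the event that, in every dyadic grid with $nw^d\geq1$, every animal has fewer than
$\ell/4$ irregular cells. To bound its probability, first replace the sample by a Poisson process
with intensity $nf$. The cells of a grid are then independent, $\Var N_z=\nu_z$, and by
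(\ref{eq:proj})
$$
\E\max_z|\hat f_z-P_zf|^2\leq\frac{c_0}{nw^d}\int_zP_z(\by,\by)f(\by)\,d\by\leq\frac{c_0^2\nu_z}{(nw^d)^2}.
$$
By Markov's inequality a cell is irregular with probability at most $2A^{-2}$. So a given animal has
at least $\ell/4$ irregular cells with probability at most $2^\ell(2A^{-2})^{\ell/4}$. Every animal
is the range of a walk with $2\ell-2$ steps around a spanning tree, so a grid has at most
$w^{-d}9^{d\ell}$ animals. The value of $A$ gives $2\cdot9^d(2A^{-2})^{1/4}\leq e^{-1}$, and the sum
of $w^{-d}$ over the grids is at most $2n$. Thus $\Omega$ fails with probability at most
$2ne^{-\ell}$ in the Poisson model. The process has exactly $n$ points with probability at least
$(en^{1/2})^{-1}$. Conditioning on this event shows that for the original sample
$$
\P(\Omega^c)\leq2en^{3/2}e^{-\ell}\leq\alpha .
$$
The rest of the argument is deterministic and takes place on $\Omega$.

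(a) Let $R$ be a component of $O_\lambda$ containing an animal $\Gamma$ in which at least $3\ell/4$
cells have $T_z^->\lambda$. One of these cells is regular, so by (\ref{eq:cover}) it meets a
component $S$ of $\{f>\lambda\}$. The family $\Gamma_S$ of the cells that meet $S$ is connected, and
its regular cells have $T_z^+>\lambda$. We claim that all the cells of $\Gamma_S$ lie in $O_\lambda$.

If $\Gamma_S$ has at least $\ell$ cells, then each of them belongs to an animal contained in
$\Gamma_S$. More than $3\ell/4$ cells of that animal are regular, and the claim follows. Otherwise,
extend $\Gamma_S$ to an animal $\Gamma'$ inside the connected family $\Gamma_S\cup\Gamma$. A cell of
$\Gamma'$ with $T_z^+\leq\lambda$ is either irregular, or is one of the at most $\ell/4$ cells of
$\Gamma$ with $T_z^-\leq\lambda$. There are fewer than $\ell/2$ such cells, so $\Gamma'$ lies in
$O_\lambda$, and the claim follows again.

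Since $\Gamma_S$ is connected and shares a cell with $\Gamma$, we obtain $S\subset R$. Disjoint
regions therefore contain disjoint clusters, so $\hat k(L)\leq k(f)$.

(b) Let $B$ be a $(\Delta,r)$-bump with point $\bx$ and level $\lambda$, and put
$\lambda'=\lambda+\Delta/2$. Animals have diameter at most $d^{1/2}\ell w\leq r$. The grid has at
least $\ell$ cells, so some animal contains $\bx$. By (\ref{eq:cover}) and (\ref{eq:width}) its
regular cells have $T_z^-\geq\lambda+2\Delta/3>\lambda'$. Hence $\bx$ lies in a significant
component $R$ of $O_{\lambda'}$. On the other hand, if an animal meets the relative boundary of $B$,
then its regular cells have $T_z^+\leq\lambda+\Delta/3<\lambda'$. So $O_{\lambda'}$ does not meet
that boundary, and $R\subset B$.
\end{proof}

\subsection{Lower bound for the sample size}

The proof of Theorem \ref{thm:lower} needs a random curve whose independent copies rarely meet, and
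a way to build a unimodal density along it. The first lemma is a version, with both ends fixed, of
the unpredictable paths of \cite{BPP98} and \cite{HM98}.

\begin{lemma}\label{lem:path}
Let $d\geq2$, $0<\kappa\leq1/4$ and $M=2^J$ with $J\geq1$. There is a random $4\kappa$-Lipschitz
function $\bY\colon[0,M]\to\R^{d-1}$, with $\bY(0)=\bY(M)=0$, that has the following property. If
$\bY'$ is an independent copy of $\bY$ and $N$ is the number of $u\in\{0,\dots,M\}$ with
$\|\bY(u)-\bY'(u)\|\leq16$, then
$$
\E e^{\theta N}\leq(1-2\theta\Theta)^{-1}\qquad\text{for }0\leq\theta<(2\Theta)^{-1}.
$$
Here $\Theta=C$ for $d\geq3$ and $\Theta=CJ^2$ for $d=2$, where $C\geq1$ depends only on $d$ and
$\kappa$.
\end{lemma}

\begin{proof}
Put $a_j=(j+1)^{-2}$ if $d\geq3$ and $a_j=1/J$ if $d=2$. Let the vectors $\bxi_{ji}$ be independent
and uniformly distributed on the unit ball of $\R^{d-1}$, and define
$$
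\bY(u)=\kappa\sum_{j=0}^{J-1}a_j2^j\sum_{i=1}^{2^{J-j}-1}\big(1-|2^{-j}u-i|\big)_+\,\bxi_{ji}.
$$
This function vanishes at $0$ and $M$, and its Lipschitz constant is at most
$2\kappa\sum_ja_j\leq4\kappa$.

Let $I_u$ be the indicator of $\|\bY(u)-\bY'(u)\|\leq16$. Let $\mathcal F_v$ be the $\sigma$-field
generated by $\bY'$ and by the $\bxi_{ji}$ with $(i-1)2^j<v$, so that $I_0,\dots,I_v$ are
$\mathcal F_v$-measurable. Take integers $0\leq v<u\leq M$ with $t=\min\{u-v,M-u\}\geq2$. Choose $j$
with $2^{j+1}\leq t<2^{j+2}$, and let $i$ be an integer nearest to $2^{-j}u$. Then
$2\leq i\leq2^{J-j}-2$ and
$$
(i-1)2^j\geq u-\tfrac32\,2^j>v .
$$
So $\bxi_{ji}$ is not among the generators of $\mathcal F_v$. Its coefficient in $\bY(u)$ is at
least $\kappa a_j2^{j-1}\geq\kappa a_jt/8$. Conditioning on all the other variables gives
$$
\P(I_u=1\mid\mathcal F_v)\leq\{128/(\kappa a_jt)\}^{d-1}.
$$
For fixed $v$, each value of $t$ arises from at most two values of $u$, and at most three values of
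$u$ have $t\leq1$. For $d\geq3$ we have $a_j^{-1}\leq(\log_2t)^2$, so the bounds are summable in
$t$. For $d=2$ their sum over $t\leq M$ is at most $CJ^2$. In both cases, with $\Theta$ as stated,
$$
\sum_{u>v}\P(I_u=1\mid\mathcal F_v)\leq\Theta-1 .
$$
Successive conditioning now gives
$\E\binom Nm=\sum_{u_1<\dots<u_m}\E(I_{u_1}\cdots I_{u_m})\leq\Theta^m$ for all $m\geq1$. The lemma
follows because $e^{\theta N}=\sum_{m\geq0}\binom Nm(e^\theta-1)^m$ and $e^\theta-1\leq2\theta$ for
$0\leq\theta\leq1$.
\end{proof}

Since $d\geq2$, there is a polygonal line in the interior of $Q$ that has all the modes among its
vertices and avoids the other critical points of $f_1$. Fix such a line, and let $q$ be the number
of its segments. Fix also $r\in(0,1)$ such that the closed $r$-neighbourhood $\mathcal N$ of the
line lies in the interior of $Q$ and contains no critical point other than the modes. Put
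$H=1+\max f_1$.

\begin{lemma}\label{lem:ridge}
Let $0<w\leq r/4$. Let $\mathcal C$ be a finite list of points, called centres, that includes all
the modes and lies within distance $r/2$ of the polygonal line. Suppose that the union
$\mathcal K$ of the closed balls of radius $w$ around the centres is connected, and that no point
belongs to more than $9q$ of the open balls of radius $2w$ around them. Let $W$ be the union of the
latter balls. Then there is a function $\tilde g$ on $Q$, all of whose nonempty superlevel sets are
connected, such that
$$
0\leq\tilde g-f_1\leq H\mathbf 1_W\qquad\text{and}\qquad[\tilde g]_\beta\leq C_1w^{-\beta},
$$
where $C_1$ depends only on $f_1$ and $\beta$.
\end{lemma}

\begin{proof}
Let $U=-\log(H-f_1)$. By (A2) and compactness there is $c_*>0$ such that
\begin{equation}\label{eq:grad}
\|\D U(\bx)\|\geq c_*\min_i\|\bx-\bm_i\|\qquad\text{for }\bx\in\mathcal N .
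\end{equation}
Fix an integer $\gamma>\max\{d,\,p,\,c_*^{-1}\max_{\mathcal N}|\nabla^2U|\}$. Define
$$
V(t)=\Big(\frac{2-t}{t-1}\Big)^\gamma\qquad\text{for }1<t<2,
$$
with $V(t)=\infty$ for $t\leq1$ and $V(t)=0$ for $t\geq2$. Then $e^{-V}$ has $p$ bounded continuous
derivatives. Put
$$
\Psi(\bx)=\sum_{\bc\in\mathcal C}V(\|\bx-\bc\|/w),\qquad\tilde g=H-(H-f_1)e^{-\Psi}.
$$
Clearly $0\leq\tilde g-f_1\leq H\mathbf 1_W$, and $\tilde g$ takes its maximum value $H$ exactly on
$\mathcal K$. At any point, at most $9q$ factors of $e^{-\Psi}$ have a nonzero derivative of some
order up to $p$. So the derivatives of $\tilde g$ of order $j\leq p$ are bounded by $Cw^{-j}$. Hence
$$
\|\D^{\otimes s}\tilde g(\bx)-\D^{\otimes s}\tilde g(\by)\|\leq Cw^{-s}\min\{1,\|\bx-\by\|/w\}
\leq Cw^{-\beta}\|\bx-\by\|^{\beta-s},
$$
which is the bound on $[\tilde g]_\beta$.

We next show that $\tilde g$ has no local maximum outside $\mathcal K$. For $1<t<2$,
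$$
\frac{V''(t)}{|V'(t)|}=\frac{\gamma-1}{2-t}+\frac{\gamma+1}{t-1}\geq2\gamma,
$$
so that $V''(t)+(d-1)V'(t)/t\geq\gamma|V'(t)|$. Summing over the centres and using the triangle
inequality,
\begin{equation}\label{eq:subh}
\nabla^2\Psi\geq(\gamma/w)\|\D\Psi\|\qquad\text{outside }\mathcal K .
\end{equation}
Suppose that $\bx\notin\mathcal K$ is a local maximum of $\tilde g$. If $\bx\notin W$, then
$\tilde g(\bx)=f_1(\bx)$, while $\tilde g\geq f_1$ everywhere. So $\bx$ is a local maximum of $f_1$,
which is impossible because the modes lie in $\mathcal K$. If $\bx\in W$, then $\bx\in\mathcal N$
and $\bx$ is a local maximum of $U+\Psi=-\log(H-\tilde g)$. Its distance to every mode exceeds $w$,
so (\ref{eq:grad}) gives $\|\D\Psi(\bx)\|=\|\D U(\bx)\|\geq c_*w$. By (\ref{eq:subh}),
$$
\nabla^2(U+\Psi)(\bx)\geq\gamma c_*-\max_{\mathcal N}|\nabla^2U|>0,
$$
which is impossible at an interior local maximum.

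Every component of a nonempty set $\{\tilde g>\lambda\}$ contains a local maximum, and hence meets
$\mathcal K$. As $\mathcal K$ is connected and is contained in this set, there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $w=(C_1\delta/L)^{1/\beta}$. Choose $L_0\geq e$ so large that $w$ is at most $r/4$ and at most
half the length of each segment. Let $\kappa=r/(4d^{1/2})$.

Consider the $a$-th segment, of length $\Lambda\leq d^{1/2}$. Choose $J$ such that
$w_a=\Lambda2^{-J}\in(w/2,w]$. Take orthonormal coordinates with the origin at one end of the segment
and the first axis along it, and place centres at the points $w_a(u,\bY(u))$, $u=0,\dots,2^J$, where
$\bY$ is given by Lemma \ref{lem:path}. These centres include both ends of the segment, and lie
within distance $2\kappa\Lambda\leq r/2$ of it. Consecutive centres are at most $2^{1/2}w$ apart, and
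no point is within distance $2w$ of more than nine of them. Doing this independently for all the
segments gives a random list of centres to which Lemma \ref{lem:ridge} applies. With
$\eta=\delta(\tilde g-f_1)\geq0$, define
$$
g=\frac{f_\delta+\eta}{1+\int\eta}=\frac{1-\delta+\delta\tilde g}{1+\int\eta}.
$$
Then $g$ is a unimodal density with $[g]_\beta\leq\delta C_1w^{-\beta}=L$. So $g\in\cU(\beta,L)$
for every realization of the centres.

Let $\bar\P$ be the law of a sample of size $n$ from $g$, averaged over the centres, and let $\chi^2$
be its chi-squared divergence from $\P_{f_\delta}$. Primes will denote an independent copy of the
whole construction. Since $f_\delta\geq\min f_1>0$,
$$
\int\frac{gg'}{f_\delta}
=\frac{1+\int\eta+\int\eta'+\int\eta\eta'/f_\delta}{(1+\int\eta)(1+\int\eta')}
\leq1+\int\frac{\eta\eta'}{f_\delta}\leq1+C\delta^2|W\cap W'| .
$$
Therefore
\begin{equation}\label{eq:chi}
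1+\chi^2=\E\Big(\int gg'/f_\delta\Big)^n\leq\E\exp\{Cn\delta^2|W\cap W'|\}.
\end{equation}

Write $W=\bigcup_{a=1}^qW_a$, where $W_a$ comes from the $a$-th segment. For $m\geq1$ let
$\pi_a(\bx_1,\dots,\bx_m)$ be the probability that $W_a$ contains $\bx_1,\dots,\bx_m$. Then
$$
\E|W_a\cap W_b'|^m=\int\pi_a\pi_b\leq\tfrac12\int(\pi_a^2+\pi_b^2)
=\tfrac12\big\{\E|W_a\cap W_a'|^m+\E|W_b\cap W_b'|^m\big\}.
$$
The same inequality follows for exponential moments. Since
$|W\cap W'|\leq\sum_{a,b}|W_a\cap W_b'|$, convexity gives
\begin{equation}\label{eq:segments}
\E\exp\{t|W\cap W'|\}\leq\max_a\E\exp\{tq^2|W_a\cap W_a'|\}\qquad\text{for }t\geq0 .
\end{equation}
If the balls of radius $2w<4w_a$ around $w_a(u,\bY(u))$ and $w_a(u',\bY'(u'))$ intersect, then
$|u-u'|<8$ and $\|\bY(u)-\bY'(u')\|<8$. Since $\bY'$ is 1-Lipschitz, this implies that
$\|\bY(u)-\bY'(u)\|\leq16$. Thus $|W_a\cap W_a'|\leq(4w)^dN$, with $N$ as in Lemma \ref{lem:path}.

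Finally, $J\leq C\log(L/\delta)$, so $\Theta\leq Cb_d$. Combining (\ref{eq:chi}),
(\ref{eq:segments}) and Lemma \ref{lem:path}, we obtain $1+\chi^2\leq(1-\tau)^{-1}$ whenever
$\tau=Cn\delta^2w^db_d<1$. If $\tau\leq1/2$, then $\chi^2\leq2\tau$, and the total variation
distance between $\bar\P$ and $\P_{f_\delta}$ is at most $(2\tau)^{1/2}$. This bound is trivial if
$\tau>1/2$. The theorem follows because the mean of $\cT$ under $\bar\P$ is at most
$\sup_{g\in\cU(\beta,L)}\E_g\cT$.
\end{proof}

\subsection{Order of the optimal sample size}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L_0$ at least as large as $[f_1]_\beta$ and as the constant in Theorem \ref{thm:lower}, so
that $[f_\delta]_\beta\leq L$. The lower bounds in (b) and (c) follow from Theorem \ref{thm:lower},
because $1-2\alpha>0$.

By (A2) there are $\Delta_0>0$, $r_0\in(0,1]$ and disjoint closed balls around $\bm_1,\dots,\bm_k$
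that are $(\Delta_0,r_0)$-bumps of $f_1$. They are then $(\delta\Delta_0,r_0)$-bumps of $f_\delta$,
and $\|f_\delta\|_\infty\leq\|f_1\|_\infty$. If $n\geq Cn_0$, then
$\rho\leq C^{-\beta/(2\beta+d)}\delta$ and $n\geq C$. Also $w\leq n^{-1/(2\beta+d)}$, so $\ell w$ is
small when $n$ is large. For $C$ large enough, Theorem \ref{thm:valid} therefore gives
$\hat k(L)=k$ with probability at least $1-\alpha$. This proves (a) and the upper bound in (b).

It remains to prove the upper bound in (c), so let $d=2$. In view of (a), we may assume that
$L/\delta$ exceeds any fixed constant.

\emph{The statistics.} Label the modes so that $f_1(\bm_1)\leq f_1(\bm_2)$. Choose a closed annulus
of positive width centred at $\bm_1$, contained in $Q$ and separating $\bm_1$ from $\bm_2$, on which
the maximum $\lambda_1$ of $f_1$ is less than $f_1(\bm_1)$. Choose $\Delta>0$ and small discs
$D_1,D_2\subset Q$ around $\bm_1,\bm_2$ on which $f_1\geq\lambda_1+3\Delta$. Put
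$\lambda=1-\delta+\delta\lambda_1$. In this part of the proof the cells have side $w=1/M$, where $M$
is the smallest integer with $4c_1LM^{-\beta}\leq\delta\Delta$. Thus $M\asymp(L/\delta)^{1/\beta}$.
For a constant $A_2$ to be chosen below, let
$$
n=\lceil A_2\delta^{-2}M^2(\log M)^{-1/4}\rceil,\qquad\theta=n\delta^2w^2 .
$$
Then $\theta\geq A_2(\log M)^{-1/4}$, and $\theta\leq1$ for large $M$. From $2n$ observations with
density $g$ one can generate a Poisson process $\mathcal X$ with intensity $ng$, except with
probability at most $1/n$. So it suffices to find a test based on $\mathcal X$ whose error
probabilities are at most $\alpha/2$.

Let $\zeta(d\bx)=\mathcal X(d\bx)-nf_\delta(\bx)\,d\bx$, and define
$$
Z_z=n^{-1}\iint_{\bx\neq\by}P_z(\bx,\by)\,\zeta(d\bx)\,\zeta(d\by),\qquad
Z=\sum_{z,z'}G_{zz'}Z_zZ_{z'} .
$$
Here $G_{zz}=0$, and $G_{zz'}=1/j$ if the centres of $z$ and $z'$ are at distance $jw$ in the
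maximum norm. Note that $0\leq G_{zz'}\leq1$ and $\sum_{z'}G_{zz'}^2\leq C\log M$. For another
constant $A_1\geq1$, the test declares multimodality if all of the following hold:
\begin{enumerate}
\item[(i)] $\mathcal X(D_i)\geq n|D_i|(\lambda+2\delta\Delta)$ for $i=1,2$;
\item[(ii)] $\sum_zZ_z\leq A_1M$;
\item[(iii)] $Z\leq A_1M(\log M)^{1/2}$.
\end{enumerate}

\emph{Moments.} The variables $Z_z$ are independent. Let $h_z=P_z(g-f_\delta)$. Decompose $\zeta$
into the compensated process and $n(g-f_\delta)\,d\bx$. The orthogonality and isometry relations for
first and second order compensated Poisson integrals \citep[Chapter 12]{LP17} give
$$
\mu_z=\E Z_z=n\int_zh_z^2\geq0,\qquad
\sigma_z^2=\Var Z_z=4n\int_zh_z^2g+2\iint P_z(\bx,\by)^2g(\bx)g(\by)\,d\bx\,d\by .
$$
By (\ref{eq:proj}), $\sigma_z^2\leq C(\mu_z\bar g_z+\bar g_z^2)$, where $\bar g_z$ is the average of
$g$ over $z$. The functions $h_z$ and $g-f_\delta$ have the same average over $z$, and
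$nw^2\geq\theta$, so $\bar g_z\leq\|f_1\|_\infty+(\mu_z/\theta)^{1/2}$. Let $\varepsilon\in(0,1]$
and $a=(\theta\varepsilon)^{-1}$. Since
$\mu_z^{3/2}\theta^{-1/2}\leq a\mu_z+\varepsilon\mu_z^2$, we obtain
\begin{equation}\label{eq:sigma}
\sigma_z^2\leq C(1+a\mu_z+\varepsilon\mu_z^2).
\end{equation}
Here and below, $c$ and $C$ do not depend on $g$, $\varepsilon$, $A_1$ or $A_2$.

\emph{Power.} If $g=f_\delta$, then all the $\mu_z$ vanish. So $\sum_zZ_z$ and $Z$ have mean zero,
with variances at most $CM^2$ and $CM^2\log M$ respectively. By Chebyshev's inequality, the
probability that one of (i)--(iii) fails is at most $C\{(n\delta^2)^{-1}+A_1^{-2}\}$.

\emph{Level.} Let $g\in\cU(\beta,L)$ and put $S=\sum_z\mu_z$. We distinguish three cases.

First, suppose that $\int_{D_i}g\leq|D_i|(\lambda+\delta\Delta)$ for some $i$. Then (i) has
probability at most $C/(n\delta^2)$.

Second, suppose that $S\geq2A_1M$. By (\ref{eq:sigma}), $\sum_z\sigma_z^2\leq C(M^2+aS+\varepsilon
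S^2)$. So (ii) has probability at most $C(A_1^{-2}+a/M+\varepsilon)$.

In the remaining case $S<2A_1M$, and the set $\{g>\lambda+\delta\Delta\}$ meets both discs. This set
is connected and open in $Q$, so it contains a path that crosses the annulus. Along the crossing,
$g-f_\delta>\delta\Delta$. Since $[g-f_\delta]_\beta\leq2L$, it follows from (\ref{eq:proj}) and the
choice of $M$ that every cell meeting the crossing has $\max_z|h_z|\geq\delta\Delta/2$, and hence
$\mu_z\geq c\theta$. These cells form a connected family with $M'\geq cM$ members. If $z$ is one of
them, then for each $j<M'$ at least $j$ of the others are within $j$ steps of $z$. So the sum of
$G_{zz'}$ over the members $z'$ is at least $\log M'$. As all the $\mu_z$ are nonnegative, for large
$M$ we get
\begin{equation}\label{eq:mean}
\mathcal E:=\E Z=\sum_{z,z'}G_{zz'}\mu_z\mu_{z'}\geq c\,\theta^2M\log M\geq cA_2^2M(\log M)^{1/2}.
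\end{equation}
To bound the variance put $y_z=\sum_{z'}G_{zz'}\mu_{z'}$, so that
$$
\Var Z=4\sum_z\sigma_z^2y_z^2+2\sum_{z,z'}G_{zz'}^2\sigma_z^2\sigma_{z'}^2 .
$$
We have $\max\{\mu_z,y_z\}\leq S$ and $\sum_z\mu_zy_z=\mathcal E$, and the Cauchy--Schwarz
inequality gives $\sum_zy_z^2\leq CS^2\log M$. By (\ref{eq:sigma}), the first sum in $\Var Z$ is
thus at most
$$
C(S^2\log M+aS\mathcal E+\varepsilon\mathcal E^2).
$$
For the second sum let $\tau_z=a\mu_z+\varepsilon\mu_z^2$. Then $\sum_z\tau_z\leq aS+S^2$ and
$\sum_{z'}G_{zz'}^2\tau_{z'}\leq ay_z+\varepsilon y_z^2$. So the second sum is at most
$$
C\Big\{(M^2+aS+S^2)\log M+\sum_z\tau_z(ay_z+\varepsilon y_z^2)\Big\}
\leq C\big\{(M^2+aS+S^2)\log M+(a^2+2aS)\mathcal E+\varepsilon\mathcal E^2\big\}.
$$
For large $M$ we have $a\leq M$, and therefore
$$
\Var Z\leq C\big(A_1^2M^2\log M+A_1aM\mathcal E+\varepsilon\mathcal E^2\big).
$$
If $A_2$ is large in terms of $A_1$, then by (\ref{eq:mean}) condition (iii) implies that
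$Z\leq\mathcal E/2$. So (iii) has probability at most
$$
C\big\{A_1^2A_2^{-4}+A_1A_2^{-2}a(\log M)^{-1/2}+\varepsilon\big\}.
$$

Now choose $\varepsilon$ small, then $A_1$ large, then $A_2$ large. As $M\to\infty$ we have
$n\delta^2\to\infty$ and $a=O\{(\log M)^{1/4}\}$. Hence all the error bounds above are at most
$\alpha/2$ for large $M$. Since $2n\leq Cn_0/\log^{1/4}(L/\delta)$, with $C$ now depending on
$A_2$, the proof is complete.
\end{proof}

\subsection{Failure of pointwise consistency}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Let $I\subset Q$ be a segment with distinct endpoints $\bx_1,\bx_2$. Put
$$
u_0(\bx)=\max\big\{1,\,3-L'\dist(\bx,\{\bx_1,\bx_2\})\big\},\qquad L'=5/\|\bx_1-\bx_2\| .
$$
For constants $1=L_1\leq L_2\leq\cdots$ to be chosen, define
$$
u_j(\bx)=\max\big\{u_{j-1}(\bx),\,3-2^{-j}-L_j\dist(\bx,I)\big\},\qquad g_j=u_j\Big/\int u_j .
$$
The set $\{u_j>3-2^{-j}\}=\{u_0>3-2^{-j}\}$ has two components, so $k(g_j)\geq2$. Having chosen
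$L_1,\dots,L_j$, we can therefore pick $n_j\geq\max\{j,n_{j-1}\}$, where $n_1$ is unrestricted, such
that $\E_{g_j}\cT_{n_j}\geq1-1/j$. Since $d\geq2$, the segment $I$ has measure zero. So we can then
pick $L_{j+1}\geq L_j$ such that $\int(u_{j+1}-u_j)\leq2^{-j}/n_j$.

For $j\geq1$ we have $0\leq u_{j+1}-u_j\leq2^{-j-1}$. Hence $u_j$ increases uniformly to a
continuous function $u$, with $1\leq u\leq3$ and $u=3$ on $I$. For $1\leq\lambda<3$, the set
$\{u>\lambda\}=\bigcup_j\{u_j>\lambda\}$ contains $I$ and is a union of convex sets that meet $I$,
so it is connected. Thus $g=u/\int u$ is a continuous unimodal density. The total variation distance
between $g$ and $g_j$ is at most $\int(u-u_j)\leq2^{1-j}/n_j$. It follows that
$\E_g\cT_{n_j}\geq1-1/j-2^{1-j}\to1$.
\end{proof}

\end{document}
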